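\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\cN{{\mathcal N}}
\newcommand\cX{{\mathcal X}}
\newcommand\eps{\varepsilon}

\title{On the optimal form of a theorem of Lafforgue}
\author{Claude}
\date{Autonomous unpublished manuscript}

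\begin{document}

\begin{abstract}
Lafforgue's theorem says that a rigid matroid has finitely many projective equivalence classes of representations over each field. We weaken rigidity to a convexity condition on the Dressian, which is also necessary up to passing to larger matroids. Under this condition, the largest possible number of representations of an $n$-element matroid is $n^{(1/4+o(1))n^2}$. We also give a bound in terms of the foundation, which rigid matroids attain with equality.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{rigid} if the only regular matroid subdivision of its base polytope is the trivial one. By a theorem attributed to Lafforgue \cite{Laf}, such a matroid has finitely many representations over each field, up to projective equivalence. Baker and Lorscheid \cite{BL} describe the history of this statement and give a complete proof. They deduce it from the Bieri--Groves theorem \cite{BG}, by showing that the dimension of the reduced realization space is at most that of the reduced Dressian.

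This leaves two questions. How far is rigidity from being necessary? And how large can the finite number be?

For the first question, we replace the dimension of the Dressian by a smaller invariant. We prove that the resulting inequality becomes an equality after passing to suitable larger matroids. In dimension zero this leads to the class of \emph{semirigid} matroids, and to a converse of Lafforgue's theorem.

For the second question, we show that a semirigid matroid of rank $r$ on $n$ elements has at most $s^{r(n-r)}$ representations, where $s=\min(r,n-r)$. The main work of the paper is to prove that the exponent is asymptotically optimal whenever $s\to\infty$. The same construction determines how large a number field may be needed to represent a complex matroid. For rigid matroids we obtain the exact optimum in terms of the foundation. We do not determine the optimum for rigid matroids in terms of $n$; see Remark~\ref{rem:open}.

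Several of the ingredients are classical. Sets of valuations contained in a half-space appear in the work of Bieri and Strebel on soluble groups \cite{BS}. Our upper bounds are applications of B\'ezout's theorem; for related uses of effective algebraic geometry, see Nelson's count of representable matroids \cite{Nel} and the bounds of Bell--Funk--Kim--Mayhew \cite{BFKM} on the smallest finite field over which a matroid is representable. We encode arithmetic in the manner of von Staudt, and we encode paths by determinants as in \cite{Val}. The constant $1/4$ depends on the dense graphs with large induced matchings of Alon--Moitra--Sudakov \cite{AMS}, which we use somewhat as they are used there for communication over a shared channel.

\section{Sharp forms of Lafforgue's theorem}

We keep the notation of \cite{BL}. A \emph{band} is a commutative monoid with zero, equipped with additive relations. Examples are rings, pastures, and the tropical hyperfield $\T=\R_{\geq0}$, in which a sum is null if its largest term occurs twice. For a finitely generated band $B$ and a field $K$, imposing the relations of $B$ on its monoid algebra gives an affine $K$-scheme $X_{B,K}$ with $X_{B,K}(K)=\Hom(B,K)$. Put $\Sigma_B=\Hom(B,\T)$. The main theorem of \cite{BL} is the inequality $\dim X_{B,K}\leq\dim\Sigma_B$.

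When $B$ is the foundation $F_M$ of a matroid $M$, we write $X_{M,K}$ and $\Sigma_M$. Then $\Hom(F_M,K)$ is the set $\cX_M(K)$ of projective equivalence classes of $K$-representations of $M$. The \emph{reduced Dressian} $\Sigma_M$ is the set of valuations on $M$ modulo trivial ones (see Appendix~\ref{app:val}). It is a finite union of rational polyhedral cones in $\Hom(F_M^\times,\R)$, and $M$ is rigid if and only if $\Sigma_M=\{0\}$ \cite[Appendix B]{BL}.

\subsection{A sharper dimension bound}

A \emph{tropical fan} is a nonempty pure-dimensional rational polyhedral fan with positive integer weights satisfying the balancing condition \cite[\S3.3]{MS}.

\begin{df}
The \emph{balanced dimension} $\bdim\Sigma$ of a set $\Sigma\subset\R^m$ is the largest dimension of a tropical fan whose support lies in $\Sigma$.

Let $a_1,\dots,a_m$ generate a band $B$. For $S\subset\{1,\dots,m\}$, let $\Sigma_B^S\subset\R^S$ consist of the vectors $(-\log\phi(a_i))_{i\in S}$, where $\phi\in\Sigma_B$ satisfies $\phi(a_i)\neq0$ exactly for $i\in S$. We put $\bdim\Sigma_B=\max_S\bdim\Sigma_B^S$.
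\end{df}

For $B=F_M$, each choice of generators gives a rational linear embedding of $\Sigma_M$, so the choice does not matter.

\begin{thm}\label{thm:dim}
Let $B$ be a finitely generated band and $K$ a field. Then
\[
\dim X_{B,K}\ \leq\ \bdim\Sigma_B\ \leq\ \dim\Sigma_B.
\]
\end{thm}

\begin{df}
A matroid is \emph{semirigid} if a sum of non-trivial valuations on it is never trivial. Equivalently, the convex cone spanned by its reduced Dressian contains no line.
\end{df}

Rigid matroids are semirigid. By Lemma~\ref{lem:slice} below, $M$ is semirigid if and only if $\bdim\Sigma_M=0$.

\begin{cor}\label{cor:finite}
If $M$ is semirigid, then $\cX_M(K)$ is finite for every field $K$.
\end{cor}

\subsection{A converse}

For $\rho\in\cX_N(K)$, let $\trdeg\rho$ be the transcendence degree, over the prime field, of the field generated by the cross ratios of $\rho$. We say that $\rho$ \emph{extends} to a matroid $M$ if $N$ is an embedded minor of $M$ and some $K$-representation of $M$ induces $\rho$.

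\begin{thm}\label{thm:converse}
For every matroid $N$, field $K$ and $\rho\in\cX_N(K)$,
\[
\trdeg\rho\ =\ \min\{\bdim\Sigma_M\mid \rho\text{ extends to }M\}.
\]
In particular, $\cX_N(K)$ is finite for all fields $K$ if and only if every representation of $N$ over a field extends to a semirigid matroid.
\end{thm}

The dimension of $X_{N,K}$ is the largest value of $\trdeg\rho$ over extension fields of $K$. So the balanced dimension determines the dimension of every realization space. The ordinary dimension of the Dressian cannot be used in its place; see Example~\ref{ex:nonfano}.

\subsection{An effective version of Lafforgue's theorem}

A \emph{hexagon} of a pasture is a relation $a+b+c=0$ with nonzero terms, taken up to scaling and reordering. Let $h(M)$ be the number of hexagons of $F_M$.

\begin{thm}\label{thm:upper}
Let $M$ be a semirigid matroid of rank $r$ on $n$ elements, with $s=\min(r,n-r)\geq1$. For every field $K$,
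\[
|\cX_M(K)|\ \leq\ s^{\,r(n-r)}\qquad\text{and}\qquad|\cX_M(K)|\ \leq\ 3^{\,h(M)}.
\]
For each value of $h(M)$, some rigid matroid attains the second bound.
\end{thm}

Let $\mu(r,n)$ be the largest value of $|\cX_M(K)|$ over all fields $K$ and all semirigid matroids $M$ of rank $r$ on $n$ elements.

\begin{thm}\label{thm:sharp}
As $s=\min(r,n-r)\to\infty$, we have, uniformly in $n$,
\[
\mu(r,n)\ =\ s^{\,(1+o(1))\,r(n-r)},
\]
and the lower bound holds with $K=\C$. In particular, $\max_r\mu(r,n)=n^{(1/4+o(1))n^2}$.
\end{thm}

The proof has a consequence that does not mention rigidity. Let $\delta(r,n)$ be the least integer such that every $\C$-representable matroid of rank $r$ on $n$ elements is representable over a number field of degree at most $\delta(r,n)$.

\begin{cor}\label{cor:degree}
As $s\to\infty$, we have $\delta(r,n)=s^{(1+o(1))r(n-r)}$.
\end{cor}

\section{Some examples}

\begin{ex}\label{ex:nonfano}
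The foundation of the non-Fano matroid $F_7^-$ is generated by an element $T$ with $T+T=1$ \cite{BLZ}. In $\T$ this relation means $T\geq1$, so the reduced Dressian is a ray. Thus $F_7^-$ is semirigid but not rigid. For a direct sum $M$ of $d$ copies, $\Sigma_M$ is an orthant, with $\dim\Sigma_M=d$ and $\bdim\Sigma_M=0$.

The rational representation of $F_7^-$ extends to no rigid matroid, because the $2$-adic valuation gives a non-trivial valuation on every matroid to which it extends.
\end{ex}

\begin{ex}
The reduced Dressian of $U_{2,4}$ consists of three rays whose generators sum to zero. Its balanced dimension is $1$, which is the dimension of the realization space.
\end{ex}

\begin{ex}\label{ex:F8}
Let $M$ be the direct sum of $h$ copies of the projective plane $\mathrm{PG}(2,8)$. The foundation of $\mathrm{PG}(2,8)$ is $\F_8$, and foundations take direct sums to tensor products \cite{BLZ}. Hence $F_M=\F_8^{\otimes h}$. Its unit group is finite, so $M$ is rigid.

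The six elements of $\F_8\setminus\{0,1\}$ form one orbit under $x\mapsto1/x$ and $x\mapsto1-x$, so $\F_8$ has one hexagon. The hexagons of a tensor product are those of its factors, so $h(M)=h$. Finally, $\F_8$ has three automorphisms, so $|\cX_M(\F_8)|=3^h$.
\end{ex}

\begin{rem}\label{rem:open}
The matroids that prove Theorem~\ref{thm:sharp} are not rigid. The rigid matroid $\mathrm{AG}(2,3)\setminus e$ has $8$ elements and two complex representations \cite[\S3]{BL}. Taking direct sums, we see that the maximum for rigid matroids on $n$ elements lies between $2^{\lfloor n/8\rfloor}$ and $n^{n^2/4}$. We do not know its true order.
\end{rem}

\section{Proof of the main theorems}

We use the matrix notation and the rules (V1)--(V3) of Appendix~\ref{app:val}.

\subsection{The dimension bound}

The input from tropical geometry is the Bieri--Groves theorem together with the balancing condition; see \cite[Theorem 3.3.5]{MS} and \cite[Theorem 2.2.5]{EKL}.

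\begin{thm}[Structure theorem]\label{thm:structure}
Let $Z$ be an irreducible closed subvariety of a torus with coordinates $z_1,\dots,z_m$, over an algebraically closed field $K$. Let $\Trop(Z)$ be the set of vectors $(v(z_1),\dots,v(z_m))$, where $v$ runs through the real semi-valuations on $K[Z]$ that are trivial on $K$. Then $\Trop(Z)$ is the support of a tropical fan of dimension $\dim Z$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We may assume that $K$ is algebraically closed and $X_{B,K}$ is nonempty. Take an irreducible component of largest dimension. Let $S$ be the set of $i$ such that $a_i$ does not vanish identically on it, and let $Z$ be its open subset on which all these $a_i$ are nonzero. Then $Z$ is a closed subvariety of the torus with coordinates $(a_i)_{i\in S}$.

For $v$ as in Theorem~\ref{thm:structure}, composing $B\to K[Z]$ with $\exp(-v)$ gives a homomorphism $B\to\T$. Hence $\Trop(Z)\subset\Sigma_B^S$, which proves the first inequality. The second is clear.
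\end{proof}

\begin{lemma}\label{lem:slice}
Let $\Sigma\subset\R^m$ be a nonempty finite union of rational polyhedral cones.
\begin{enumerate}
\item If $\ell$ is a rational linear form, then $\bdim\Sigma\leq\bdim(\Sigma\cap\ker\ell)+1$.
\item We have $\bdim\Sigma\geq1$ if and only if some nonzero vectors of $\Sigma$ sum to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a tropical fan of dimension $d\geq1$ in $\Sigma$. If $\ell$ does not vanish on $\Phi$, then some maximal cone of $\Phi$ is transverse to $\ker\ell$. The stable intersection of $\Phi$ and $\ker\ell$ is then nonempty, and so it is a tropical fan of dimension $d-1$ inside $\Phi\cap\ker\ell$ \cite[\S3.6]{MS}. If $\ell$ vanishes on $\Phi$, then $\Phi$ itself lies in $\ker\ell$. This proves (1).

By repeated slicing, $\Phi$ contains a tropical fan of dimension one. Its balancing condition is a vanishing sum of nonzero vectors. Conversely, given such a sum, expand each term in rational generators of a cone of $\Sigma$. We obtain a positive linear dependence among nonzero rational vectors of $\Sigma$, and hence one with integer coefficients. This is a tropical fan of dimension one.
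\end{proof}

Corollary~\ref{cor:finite} follows from this lemma and Theorem~\ref{thm:dim}.

\subsection{The upper bounds}

We use the refined B\'ezout theorem \cite[Example 12.3.1]{Ful}: the degrees of the irreducible components of an intersection of projective varieties add up to at most the product of their degrees. In particular, any system of polynomials of degree at most $3$ in $h$ variables has at most $3^h$ isolated zeros, as one sees by taking $h$ general linear combinations.

The degree of the Grassmannian $\Gr(r,n)$ is the number of standard Young tableaux of rectangular shape with $s$ rows and $r(n-r)$ boxes. A tableau is determined by the row of each entry, so
\begin{equation}\label{eq:deg}
\deg\Gr(r,n)\ \leq\ s^{\,r(n-r)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Enlarging $K$ can only increase $|\cX_M(K)|$, so let $K$ be algebraically closed. The set $\cX_M(K)$ is finite by Corollary~\ref{cor:finite}.

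The subspaces with matroid $M$ form an open subset of a linear section of $\Gr(r,n)$. This subset is a union of $|\cX_M(K)|$ torus orbits, all of the same dimension. Their closures are therefore distinct irreducible components of the linear section. The first bound follows from B\'ezout's theorem and \eqref{eq:deg}.

For the second bound we use the presentation of $F_M$ in \cite[\S4]{BL1}, which rests on \cite{GRS}. The generators are the non-degenerate universal cross ratios, and the relations have three forms:
\begin{itemize}
\item additive relations $g+g'=1$, with every generator occurring in one of them;
\item multiplicative relations, each involving at most three generators, to the first power;
\item possibly the relation $-1=1$.
\end{itemize}
Every hexagon $\Xi$ comes from one of the additive relations. Choose such a relation $g_\Xi+g_\Xi'=1$, and introduce a variable $x_\Xi$.

For each generator $g$, take an additive relation containing it, and let $\Xi$ be its hexagon. This relation is a rescaling of $g_\Xi+g'_\Xi=1$. So there is a M\"obius transformation $\sigma_g$ permuting $0,1,\infty$ such that $\phi(g)=\sigma_g(\phi(g_\Xi))$ for all $\phi\in\Hom(F_M,K)$.

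Substitute $\sigma_g(x_\Xi)$ for $g$ in all the relations and in the equations $g_\Xi=x_\Xi$, and clear denominators. This gives equations of degree at most $3$ in $h(M)$ variables. Their solutions in $(K\setminus\{0,1\})^{h(M)}$ correspond bijectively to the elements of $\Hom(F_M,K)$. These solutions are finite in number, so they are isolated, and there are at most $3^{h(M)}$ of them. Example~\ref{ex:F8} gives equality.
\end{proof}

\subsection{Framed matrices and the converse}

Let $A_0$ be a matrix over a field $K$, and let $\Lambda\subset K$ be a finite set containing $0$ and $1$. Suppose we are given a list of true identities between elements of $\Lambda$, each of the form $a+b=c$ or $ab=c\neq0$. The \emph{framed matrix} $A$ is built from $A_0$ in three steps, with all unspecified entries equal to zero.
\begin{enumerate}
\item Add three rows. For each identity, add new columns that contain in these rows the singular matrix
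\[
\begin{pmatrix}1&0&1\\0&1&1\\a&b&c\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}1&a\\b&c\end{pmatrix},
\]
for a sum or a product respectively.
\item For each nonzero $\lambda\in\Lambda$, add a column $\gamma_\lambda$ with all entries equal to $\lambda$.
\item Add a row $*$ and a column $*$ with all entries equal to $1$.
\end{enumerate}
Then $M(A_0)$ is a minor of $M(A)$. The entries of the last step form a spanning tree, and we always normalize with respect to it.

\begin{lemma}\label{lem:frame}
Let $A$ be a framed matrix.
\begin{enumerate}
\item A normalized valuation on $M(A)$ takes the same value $v(\lambda)$ on all entries equal to $\lambda\in\Lambda$. We have $v(0)=\infty$ and $v(1)=0$. A listed product satisfies $v(c)=v(a)+v(b)$. For a listed sum, the minimum of $v(a),v(b),v(c)$ is attained twice.
\item A normalized matrix $A'$ with $M(A')=M(A)$ has the same entry $\phi(\lambda)$ in all positions where $A$ has the entry $\lambda\in\Lambda$. The map $\phi$ preserves $0$, $1$ and the listed identities.
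\item Fix a cancelling family. If two of the three terms in a listed identity are null or zero, then so is the third.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\neq0$. An entry $\lambda$ in position $(u,w)$, with $u\neq*$ and $w\neq\gamma_\lambda$, lies in a singular submatrix on the rows $*,u$ and the columns $w,\gamma_\lambda$. Any two entries $\lambda$ of $\gamma_\lambda$ form a singular $2\times2$ submatrix with the column $*$. By (V1), all these entries have the same valuation, and they are equal in $A'$. The remaining claims in (1) and (2) follow by expanding the matrices of the first step along their last rows.

In (3), part (1) shows that every member of the family is nonnegative on the third term. So this term is null or zero by Lemma~\ref{lem:null}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $K_0$ be the prime field of $K$, and put $d=\trdeg\rho$. An extension of $\rho$ to $M$ gives a point of $X_{M,K_0}$ whose closure has dimension at least $d$. Hence $d\leq\bdim\Sigma_M$ by Theorem~\ref{thm:dim}.

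For the reverse inequality, let $A_0$ be a normalized matrix for $\rho$. Its entries generate the same field as the cross ratios, so we may choose a transcendence basis $y_1,\dots,y_d$ among them. For a nonzero entry $\theta$, let $z^l+a_1z^{l-1}+\dots+a_l$ be its minimal polynomial over $K_0(y_1,\dots,y_d)$. Put
\[
\theta_0=1,\qquad\theta_i=\theta\,\theta_{i-1}+a_i\quad(1\leq i\leq l).
\]
Then $\theta_l=0$, and $\theta_i\neq0$ for $i<l$. For every $\theta$, list these sums and products, together with identities that compute the $a_i$ from $0,1,y_1,\dots,y_d$ by field operations. Let $\Lambda$ consist of all elements that occur. Let $A$ be the framed matrix and $M=M(A)$. Then $\rho$ extends to $M$.

Consider a cancelling family whose members all satisfy $v(y_1)=\dots=v(y_d)=0$. By Lemma~\ref{lem:frame}(3), each $a_i$ is null or zero. If a member had $v(\theta)<0$, then induction would give $v(\theta_i)=i\,v(\theta)$ for all $i$, contradicting $\theta_l=0$. So $\theta$ is null by Lemma~\ref{lem:null}. It follows that all nonzero elements of $\Lambda$ are null. Every entry of $A$ lies in $\Lambda$, so the family is zero.

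By Lemma~\ref{lem:slice}(2), the part of $\Sigma_M$ cut out by the $d$ linear forms $v(y_i)$ has balanced dimension $0$. Part (1) of that lemma gives $\bdim\Sigma_M\leq d$.

Finally, $\cX_N(K)$ is finite for all $K$ exactly when every $X_{N,K}$ has dimension at most $0$, that is, when $\trdeg\rho=0$ for all $\rho$.
\end{proof}

\subsection{Matroids with many representations}

The plan is to divide almost all entries of an $r\times(n-r)$ matrix into diagonal blocks of size $k$, with $k$ close to $r$ on a logarithmic scale. Vanishing minors will force each block to list the roots of a polynomial with Galois group $S_k$. All the blocks share the auxiliary rows and columns needed for this. We use two results from combinatorics.

\begin{thm}[Alon--Moitra--Sudakov {\cite[\S2.1]{AMS}}]\label{thm:AMS}
For every $\eps>0$ there are an integer $c\geq2$ and $\eta>0$ with the following property. For all large even $d$, there is a graph on $N=c^d$ vertices that misses at most $N^{2-\eta}$ edges and whose edge set is a disjoint union of at most $N^{1+\eps}$ induced matchings.
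\end{thm}

\begin{thm}[Bene\v s {\cite{Ben}}]\label{thm:Benes}
If $Q$ is a power of $2$, there is an acyclic digraph with $Q$ inputs, $Q$ outputs and $O(Q\log Q)$ vertices and arcs, in which every bijection from the inputs to the outputs is realized by vertex-disjoint directed paths.
\end{thm}

We call such a digraph a \emph{network}.

Duality preserves semirigidity and representations, so we assume $r=s\leq n-r$. Fix $0<\eps<1/4$ and let $r\to\infty$. Implied constants depend only on $\eps$. Choose a power of two $Q$ and a prime $k$ with
\[
r^{1-\eps}\leq Q\leq2r^{1-\eps},\qquad r^{1-3\eps}\leq k\leq2r^{1-3\eps}.
\]
Let $U$ and $W$ be sets of sizes $m=\lfloor(1-\eps)r\rfloor$ and $m'=\lfloor(1-\eps)(n-r)\rfloor$.

\begin{lemma}\label{lem:blocks}
There are a colouring $\chi:U\sqcup W\to\{1,\dots,Q\}$ and a bipartite graph on $U\sqcup W$ whose edge set is a disjoint union of $\beta=(1-o(1))\,mm'/k$ induced matchings, called \emph{blocks}, with the following property. Each block has $k$ edges, its ends in $U$ have distinct colours, and its ends in $W$ have distinct colours.
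\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:AMS} with $2m\leq N\leq2c^2m$, and keep the edges between two disjoint sets of $m$ vertices. The resulting bipartite graph misses $o(m^2)$ edges and is a disjoint union of $O(m^{1+\eps})$ induced matchings.

Divide $W$ into $\lceil m'/m\rceil$ groups of size at most $m$. Place a copy of this graph, restricted if necessary, between $U$ and each group. We obtain $(1-o(1))mm'$ edges in $O(m'r^\eps)$ induced matchings.

Choose $\chi$ so that each colour occurs at most $\lceil m/Q\rceil=O(r^\eps)$ times in $U$ and in each group. Each matching can then be split greedily into $O(r^\eps)$ matchings with no colour repeated on either side. Cut these into pieces of size $k$, and delete the leftover edges from the graph. The number of deleted edges is $O(m'r^{2\eps}k)=o(mm')$.
\end{proof}

\subsubsection*{The polynomials}
As in Appendix~\ref{app:fields}, put
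\[
e=\binom k2-2,\qquad D=\sum_{0\leq i<j<k}(2^i-2^j)^2,\qquad f_t(z)=\prod_{j=0}^{k-1}(z-2^j)+\frac{2^e}t.
\]
Let $g=\lceil\sqrt\beta\,\rceil$. Since $\beta\leq nr^{3\eps}$, we have $g=O(n^{7/8})$. The integer $2D$ has $O(k)$ prime factors. So there are disjoint sets $P_1$ and $P_2$, each consisting of $g$ primes that are smaller than $n^2$ and do not divide $2D$. Assign to the blocks distinct integers $t=\pi_1\pi_2$ with $\pi_1\in P_1$ and $\pi_2\in P_2$.

\subsubsection*{The digraph}
Let $G$ be the weighted digraph made of the following parts.
\begin{enumerate}
\item Two disjoint networks $\cN_1$ and $\cN_2$ with $Q$ inputs each, in which all weights are $1$. Choose distinct inputs $p_0,\dots,p_{k-1}$ of $\cN_1$ and distinct outputs $q_1,\dots,q_k$ of $\cN_2$.
\item For each $i=1,\dots,k$, two chains from $p_{i-1}$ to $q_i$ with new inner vertices. For $0\leq a<\lceil\log_2k\rceil$, step $a$ of a chain consists of two parallel arcs, of weights $1$ and $2^{2^a}$. These steps are followed by a single last arc of weight $1$.
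\item New vertices $p_k,p',p''$, an arc $p_k\to p'$ of weight $2^{-e}$, an arc $p'\to p''$ of weight $\pi$ for each $\pi\in P_1$, and an arc $p''\to p_0$ of weight $\pi$ for each $\pi\in P_2$.
\end{enumerate}
The weight of a path is the product of the weights of its arcs. For $0\leq j<k$, the two chains from $p_{i-1}$ to $q_i$ contain paths $\Gamma_{ij}$ and $\Gamma'_{ij}$, respectively, of weight $2^j$.

\subsubsection*{The matrix}
The rows of $A_0$ are the vertices of $G$ and the elements of $U$. There are three kinds of columns, and unspecified entries are zero.
\begin{enumerate}
\item An arc $u\to u'$ of weight $\lambda$ gives a column with $\lambda$ in row $u$ and $-1$ in row $u'$. The common last arc of the paths $\Gamma_{ij}$, $0\leq j<k$, has an additional entry $-1$ in row $p_i$.
\item A colour $a$ gives a column with $1$ in the row of the $a$-th output of $\cN_1$, and $-1$ in every row $u\in U$ of colour $a$.
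\item An element $w\in W$ gives a column with $-1$ in the row of the $\chi(w)$-th input of $\cN_2$. Its entries in the rows $U$ are as follows. If a block has edges $u_1w_1,\dots,u_kw_k$ and integer $t$, then the entries in the positions $(u_i,w_i)$ are the complex roots $x_1,\dots,x_k$ of $f_t$.
\end{enumerate}

By doubling and repeated squaring, $-1$ and all weights of $G$ can be computed from $0$ and $1$ with $O(g\log n)$ field operations. List the corresponding identities, and let $\Lambda\subset\Q$ consist of the numbers in them. The framed matrix then has $m+O(Q\log Q)$ rows and $m'+O(Q\log Q+g\log n)$ columns. For large $r$ these numbers are less than $r$ and $n-r$. Pad $A_0$ with zero rows and columns so that the framed matrix $A$ has size exactly $r\times(n-r)$. Then $M=M(A)$ has rank $r$ and $n$ elements.

\subsubsection*{The equations of a block}
Fix a block, with edges $u_iw_i$, entries $x_i$ and integer $t$. Among the rows in $U$, keep only $u_1,\dots,u_k$. Since these have distinct colours, the column of the colour $\chi(u_i)$ becomes the column of an arc of weight $1$ ending in $u_i$. Since the block is an induced matching, the column $w_i$ becomes the column of an arc of weight $x_i$ starting in $u_i$.

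By Theorem~\ref{thm:Benes} there are vertex-disjoint paths $\Pi_1,\dots,\Pi_k$ of the following form. The path $\Pi_i$ runs from $p_{i-1}$ through $\cN_1$ to the output $\chi(u_i)$, then through $u_i$ to the input $\chi(w_i)$ of $\cN_2$, and then through $\cN_2$ to $q_i$. Its weight is $x_i$. Let $\Omega$ be the path $p_k\to p'\to p''\to p_0$ of weight $2^{-e}t$.

For $0\leq j<k$, let $Z_j$ be the submatrix of $A$ on the vertices and arcs of $\Omega$ and of the paths $\Pi_i$ and $\Gamma_{ij}$, $1\leq i\leq k$. Declare the \emph{head} of the last arc of $\Gamma_{ij}$ to be $p_i$, and let every other arc have its usual head. Each row of $Z_j$ is the head of exactly one column, so $Z_j$ is square.

A vector $\xi$ in the left kernel of $Z_j$ is determined by $\xi(p_0)$, and the conditions on it amount to
\[
\xi(q_i)=x_i\,\xi(p_{i-1}),\qquad\xi(p_i)=(2^j-x_i)\,\xi(p_{i-1}),\qquad\xi(p_0)=2^{-e}t\,\xi(p_k).
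\]
Consequently
\begin{equation}\label{eq:block}
\det Z_j=0\quad\Longleftrightarrow\quad\prod_{i=1}^k(2^j-x_i)=\frac{2^e}t.
\end{equation}
The equation on the right holds, because $f_t(2^j)=2^e/t$. In particular $x_i\neq2^j$.

\begin{prop}\label{prop:semirigid}
The matroid $M$ is semirigid.
\end{prop}

\begin{proof}
Fix a cancelling family. By Lemma~\ref{lem:frame}(3), all nonzero entries outside $U\times W$ are null. By Lemma~\ref{lem:null}, it suffices to show that $\nu(x_i)\geq0$ for every member $\nu$ of the family and every entry $x_i$ of a block. Fix $\nu$ and the block.

Let $\Pi$ and $\Gamma$ be paths from $p_{i-1}$ to $q_i$ with no other common vertex. Write $[\Pi,\Gamma]$ for the square submatrix on their vertices and arcs. Its nonzero entries form a cycle, and its determinant is, up to sign, the difference of the weights of the two paths. Put
\[
y_{ij}=\nu[\Pi_i,\Gamma_{ij}]\in\R.
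\]
We prove three claims.

\medskip
\noindent\emph{Claim 1. The minimum of $y_{ij}$, $\nu(x_i)$ and $0$ is attained twice.}

Apply (V1) to the row $p_{i-1}$ of $[\Pi_i,\Gamma_{ij}]$. This row has two nonzero entries, and both cofactors are triangular after reordering. By (V3), the two terms of the expansion are the sums of $\nu$ over the two perfect matchings of the cycle. One matching contains $x_i$, and all other entries are null. So the terms are $\nu(x_i)$ and $0$.

\medskip
\noindent\emph{Claim 2. If $j\neq j'$, then $y_{ij}$ and $y_{ij'}$ are not both positive.}

Consider the submatrix on the vertices and arcs of $\Pi_i$, $\Gamma_{ij}$ and $\Gamma'_{ij'}$, where for now $j=j'$ is allowed. It has one more column than rows. Apply (V2) to the row $p_{i-1}$ and the last arcs of the three paths.

Deleting the row $p_{i-1}$ and two of the last arcs leaves a triangular matrix with diagonal entries $-1$. Deleting one last arc leaves a block triangular matrix, in which one block is the cycle formed by the other two paths and the remaining diagonal entries are $-1$. By (V3), the minimum of
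\[
y_{ij},\qquad\nu[\Pi_i,\Gamma'_{ij'}],\qquad\nu[\Gamma_{ij},\Gamma'_{ij'}]
\]
is therefore attained twice.

If $j=j'$, the third number is $\infty$. This shows that $\nu[\Pi_i,\Gamma'_{ij}]=y_{ij}$ for all $j$. If $j\neq j'$, then $[\Gamma_{ij},\Gamma'_{ij'}]$ is nonsingular with null entries, so the third number is $0$ by Lemma~\ref{lem:null}. Hence the minimum of $y_{ij}$, $y_{ij'}$ and $0$ is attained twice, which proves the claim.

\medskip
\noindent\emph{Claim 3. For every $j$ we have $\sum_iy_{ij}=0$.}

Apply (V1) to the row $p_k$ of the singular matrix $Z_j$. This row has two nonzero entries, $-1$ and $2^{-e}$, and both are null. So their cofactors have the same valuation.

The cofactor of $-1$ is triangular with diagonal entries $-1$, as one sees by matching each column with its head. The cofactor of $2^{-e}$ is block triangular. Its diagonal blocks are the matrices $[\Pi_i,\Gamma_{ij}]$ and the two null entries $\pi_1$ and $\pi_2$. The claim follows from (V3).

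\medskip
Now suppose that $\nu(x_{i_0})<0$. By Claim 1, $y_{i_0j}<0$ for all $j$. By Claim 3, for each $j$ there is an index $i(j)\neq i_0$ with $y_{i(j)\,j}>0$. By Claim 2, the map $j\mapsto i(j)$ is injective. But it sends a set of size $k$ into a set of size $k-1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $L$ be the field generated by the entries of $A$. It is the compositum of the splitting fields of the $\beta$ polynomials $f_t$. By Proposition~\ref{prop:galois}, $[L:\Q]\geq(k!/2)^\beta$.

The conjugates of $A$ under $\Gal(L/\Q)$ are distinct normalized matrices with matroid $M$. They are therefore projectively inequivalent, and
\begin{align*}
\log|\cX_M(\C)|\ \geq\ \log[L:\Q]\ &\geq\ \beta k\,(\log k-O(1))\\
&=\ (1-o(1))(1-\eps)^2(1-3\eps)\,r(n-r)\log r.
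\end{align*}
Since $M$ is semirigid and $\eps$ is arbitrary, the first assertion follows. For the last one, take $r=\lfloor n/2\rfloor$, and note that $s^{r(n-r)}\leq n^{n^2/4}$ for every $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $A'$ be a normalized matrix over a number field $K$, with $M(A')$ equal to the matroid $M$ just constructed. By Lemma~\ref{lem:frame}(2), $A'$ agrees with $A$ outside $U\times W$. So \eqref{eq:block} also applies to the entries $x_i'$ of a block of $A'$.

The monic polynomials $\prod_i(z-x'_i)$ and $f_t$ have degree $k$ and agree at the $k$ points $2^j$, so they are equal. Thus every $f_t$ splits in $K$, and $[K:\Q]\geq[L:\Q]$. This gives the lower bound.

For the upper bound, take any $\C$-representable matroid of rank $r$ on $n$ elements. Let $Y$ be a $\Q$-irreducible component of its stratum in $\Gr(r,n)$. By B\'ezout's theorem, the closure of $Y$ has degree at most $\deg\Gr(r,n)$. A general rational linear subspace of codimension $\dim Y$ meets this closure in a nonempty finite scheme that has the same degree and lies in $Y$. Each point of this scheme gives a representation over a number field whose degree is at most $s^{r(n-r)}$, by \eqref{eq:deg}.
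\end{proof}

\appendix

\section{Valuations and minors of matrices}\label{app:val}

A \emph{valuation} on a matroid $M$ of rank $r$ is a function $\nu$ from $r$-subsets to $\R\cup\{\infty\}$ that is finite exactly on the bases and satisfies the tropical Pl\"ucker relations \cite{DW}. These say that for $|X|=r-1$ and $|Y|=r+1$, the minimum of $\nu(X+y)+\nu(Y-y)$ over $y\in Y\setminus X$ is attained twice. Throughout, an infinite minimum counts as attained twice. A valuation is \emph{trivial} if it is an affine function of the indicator vector of the basis.

For a matrix $A$ with row set $R$ and column set $C$, let $M(A)$ be the matroid on $R\sqcup C$ represented by $(\mathrm{Id}\mid A)$. Its bases are the sets $(R\setminus I)\cup J$ for which $A[I,J]$ is square and nonsingular. For a valuation $\nu$ on $M(A)$ and $|I|=|J|$, put
\[
\nu[I,J]=\nu\big((R\setminus I)\cup J\big)-\nu(R).
\]
We call this the valuation of the submatrix, or of its determinant. The valuation of an entry is the case $|I|=1$.

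Fix a maximal spanning forest in the bipartite graph of nonzero entries of $A$. A matrix with the same matroid is \emph{normalized} if its entries on the forest are $1$. A valuation is \emph{normalized} if it vanishes on $R$ and on these entries. Each projective equivalence class contains exactly one normalized matrix. Each valuation differs by a trivial one from exactly one normalized valuation, which depends linearly on it. This identifies $\Sigma_{M(A)}$ with the set of normalized valuations.

Valuations obey the following rules.

\begin{itemize}
\item[(V1)] Let $|I|=|J|$ and $u\in I$. The minimum of $\nu[I,J]$ and the numbers $\nu[u,w]+\nu[I-u,J-w]$, for $w\in J$, is attained twice.
\item[(V2)] Let $|J|=|I|+1$ and $u\in I$, and let $w_1,w_2,w_3\in J$ be distinct. The minimum of the three numbers
\[
\nu[I,J-w_a]+\nu[I-u,J-w_b-w_c],\qquad\{a,b,c\}=\{1,2,3\},
\]
is attained twice.
\item[(V3)] The valuation of a block triangular submatrix with square diagonal blocks is the sum of the valuations of these blocks.
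\end{itemize}

Rule (V1) is the Pl\"ucker relation for $X=R-u$ and $Y=(R\setminus I)\cup J\cup\{u\}$. Rule (V2) is a three-term Pl\"ucker relation.

For (V3), it suffices to treat two nonsingular blocks $A[I_1,J_1]$ and $A[I_2,J_2]$ with $A[I_2,J_1]=0$. Put $F=(R\setminus I_2)\cup J_1$. If $B_1,B_1'$ are bases of $F$ and $B_2,B_2'$ are bases of $M(A)/F$, then
\[
\nu(B_1\cup B_2)+\nu(B_1'\cup B_2')=\nu(B_1\cup B_2')+\nu(B_1'\cup B_2).
\]
Indeed, when both pairs differ by a single exchange, this is a three-term relation with one infinite term. The general case follows because any two bases are joined by a sequence of exchanges. Now take $B_1=R\setminus I_2$, $B_1'=(R\setminus(I_1\cup I_2))\cup J_1$, $B_2=I_2$ and $B_2'=J_2$.

A \emph{cancelling family} is a finite family of normalized valuations whose sum vanishes on all bases. Thus $M(A)$ is semirigid exactly when every cancelling family is zero. Given such a family, we call a nonzero minor or entry \emph{null} if every member vanishes on it.

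\begin{lemma}\label{lem:null}
Fix a cancelling family.
\begin{enumerate}
\item A nonzero minor on which all members are nonnegative is null.
\item If all nonzero entries of a nonsingular submatrix are null, then its determinant is null. In particular, if all nonzero entries of $A$ are null, then the family is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the values sum to zero. In (2), rule (V1) and induction on the size show that every member is nonnegative on all minors of the submatrix. Now apply (1).
\end{proof}

\section{A family of number fields}\label{app:fields}

Let $k\geq5$ be prime, and put $e=\binom k2-2$ and $D=\sum_{0\leq i<j<k}(2^i-2^j)^2$. Call an integer $t>1$ \emph{admissible} if it is squarefree and coprime to $2D$. Let $L_t$ be the splitting field over $\Q$ of
\[
f_t(z)=\prod_{j=0}^{k-1}(z-2^j)+\frac{2^e}t.
\]

\begin{prop}\label{prop:galois}
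If $t$ is admissible, then $f_t$ is irreducible with Galois group $S_k$. If $t_1,\dots,t_\beta$ are distinct admissible integers, then the compositum of the fields $L_{t_b}$ has degree at least $(k!/2)^\beta$.
\end{prop}

\begin{proof}
At a prime $p\mid t$, the Newton polygon of $f_t$ is the segment from $(0,-1)$ to $(k,0)$. So $f_t$ is irreducible, and the inertia groups above $p$ have order divisible by $k$. Since $k$ is prime, they contain $k$-cycles.

At the prime $2$, the coefficient of $z^i$ has valuation $\binom{k-i}2$ for $i\geq1$, and the constant term has valuation $\binom k2-2$. The Newton polygon therefore starts with a segment of length two and slope $-(k-\frac52)$. This is followed by $k-2$ segments of length one, with slopes $-(k-3),\dots,0$. Over $\Q_2$, the polynomial $f_t$ is thus an irreducible quadratic times linear factors, so the Galois group contains a transposition. As $k$ is prime, a transposition and a $k$-cycle generate $S_k$.

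Next let $p\nmid2Dt$. The roots $x_i$ of $f_t$ are integral at $p$. If an inertia group above $p$ contained a $k$-cycle, then all the roots would be congruent modulo a prime above $p$. That prime would divide $\sum_{i<j}(x_i-x_j)^2$. This sum depends only on the first two elementary symmetric functions of the roots, so it equals $D$, a contradiction. Hence $L_t$ determines the prime factors of $t$, and the fields $L_{t_b}$ are distinct.

We finish with a standard argument, as in \cite{Rib}. Let $H\subset S_k^\beta$ be the Galois group of the compositum, and let $H_b$ be the kernel of its projection to the $b$-th factor. The $H_b$ are distinct normal subgroups of the same index. For $b'\neq b$, the image of $H_{b'}$ in the $b$-th factor is therefore a non-trivial normal subgroup, and so it contains the alternating group $A_k$.

The iterated commutator of the groups $H_{b'}$ with $b'\neq b$ lies in their intersection. Since $A_k$ is perfect, its image in the $b$-th factor still contains $A_k$. This holds for every $b$, so $H\supset A_k^\beta$.
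\end{proof}

\end{document}
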